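\documentclass[notitlepage,leqno,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\def\Proof{\noindent{\it Proof. }}
\def\QED{\hfill$\square$\goodbreak\medskip}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\e{\varepsilon}
\def\s{\sigma}
\def\d{\delta}
\def\o{\omega}
\def\L{\Lambda}

\title{\Large Adiabatic limits of closed orbits near\\ an attractive critical hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the system $\ddot u+V'(u)=0$ in $\R^n$, when $V$ has a compact hypersurface $M$ of non-degenerate minima. With no further assumption on $V$ or on the geodesics of $M$, we find $T$-periodic orbits whose rescalings approach closed geodesics in $C^1$. This holds for all $T$ outside a set whose measure in $[S,S+1]$ is at most $S^{-1+o(1)}$. Under a twist condition every large period occurs. An example shows that in general the exceptional set cannot be removed.
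\end{abstract}

\section{Introduction}

Let $V\in C^\infty(\R^n)$, $n\ge2$, and let $M$ be a compact connected hypersurface made of critical points of $V$. Denoting by $n_x$ a unit normal, we put $b(x)=V''(x)[n_x,n_x]$. We look for solutions of
\begin{equation}\tag{$T$}\label{eq:T}
\ddot u+V'(u)=0,\qquad u(\cdot+T)=u(\cdot),
\end{equation}
with $T$ large, whose rescalings $u(T\cdot)$ are close to a closed geodesic of $M$.

In the repulsive case $b<0$, Malchiodi \cite{m} proved that such solutions exist for every sequence of periods $T_k\to+\infty$. In the \emph{attractive} case
\begin{equation}\label{eq:attr}
b(x)>0\qquad\mbox{for all }x\in M,
\end{equation}
the motion along $M$ may resonate with the normal oscillations, whose frequency is $\o=\sqrt b$. Here \cite[Theorems 1.4 and 6.4]{m} gives solutions along one special sequence of periods, provided $b$ is constant and $\partial^3V/\partial n_x^3$ is small.

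The persistence of a given periodic orbit under a strong constraint, for non-resonant values of the parameter, was studied by Shatah and Zeng \cite{sz}; see \cite{lz} for more references. For analytic systems with one slow degree of freedom, Gelfreich and Lerman \cite{gl} and Kristiansen and Wulff \cite{kw} showed that the family of slow periodic orbits persists up to exponentially small gaps. These are continuation results. On a general $M$ the closed geodesics may be degenerate and non-isolated, and the mean of $\o$ may vary among them, so that some of them are resonant for every large $T$.

Our first result needs only \eqref{eq:attr}. Let $S^1=\R/\Z$, let $\L$ be $H^1(S^1;M)$ or one of its components, let $\L^0$ be the set of constant loops in $\L$, and let $L_0(\gamma)=\frac12\int|\dot\gamma|^2$. A \emph{min-max level} is a number
$$
c=\inf_{z}\ \max_{{\rm supp}\,z}L_0,
$$
where $z$ runs over the singular cycles representing a non-zero class of $H_*(\L,\L^0;\Z)$. Such classes exist for every $M$, and $c>0$, see \cite{lf,k}. The minimum of $L_0$ in a non-trivial free homotopy class is an example. We denote by $\mathcal K_c$ the compact set of closed geodesics in $\L$ with $L_0=c$.

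\begin{Theorem}\label{t:main}
Assume \eqref{eq:attr} and let $c$ be a min-max level. There is a set $\mathcal E\subset(0,+\infty)$ with the following properties.
\begin{description}
\item{(i)} For every $\beta>0$ one has $|\mathcal E\cap[S,S+1]|\le C_\beta\,S^{-1+\beta}$ for all $S\ge1$.
\item{(ii)} For every $T\notin\mathcal E$ problem \eqref{eq:T} has a solution $u_T$, and ${\rm dist}_{C^1}(u_T(T\cdot),\mathcal K_c)\to0$ as $T\to+\infty$, $T\notin\mathcal E$.
\end{description}
\end{Theorem}
In particular, any sequence $T_k\to+\infty$ can be changed by $o(1)$ so that, along a subsequence, the rescaled solutions converge in $C^1$ to a non-trivial closed geodesic.

When $b$ is not constant one can often take $\mathcal E$ bounded. A closed geodesic $\gamma_0$ is non-degenerate if $\ker D^2L_0(\gamma_0)=\R\dot\gamma_0$. In this case there is a field $Y$ along $\gamma_0$ with $D^2L_0(\gamma_0)[Y,\xi]=\int\nabla\o(\gamma_0)\cdot\xi$ for all $\xi$, and we call $\mathcal T(\gamma_0)=\int\nabla\o(\gamma_0)\cdot Y$ the \emph{twist} of $\gamma_0$.

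\begin{Theorem}\label{t:all}
Assume \eqref{eq:attr}.
\begin{description}
\item{(a)} Let $c$ be the minimum of $L_0$ in a non-trivial free homotopy class $\L$. Suppose that no loop of $\mathcal K_c$ is contained in the critical set of $b:M\to\R$. Then \eqref{eq:T} has a solution $u_T$ for every large $T$, and ${\rm dist}_{C^1}(u_T(T\cdot),\mathcal K_c)\to0$.
\item{(b)} Let $\gamma_0$ be a non-constant, non-degenerate closed geodesic with $\mathcal T(\gamma_0)\ne0$. Then \eqref{eq:T} has a solution $u_T$ for every large $T$, and $u_T(T\cdot)\to\gamma_0$ in $C^1$.
\end{description}
\end{Theorem}
The hypothesis in (a) holds if $b$ is a Morse function, and for $n=2$ it just says that $b$ is not constant. The hypothesis in (b) holds for an open dense set of functions $b$. Indeed $\mathcal T(\gamma_0)$ is a quadratic form in $\o$, which is positive if $\nabla\o$ is tangent to $\gamma_0$ and not identically zero along it.

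It is natural to ask whether $\mathcal E$ can always be taken bounded. The answer is negative, already when $b$ is constant.

\begin{Theorem}\label{t:ex}
Let $\rho(T)>0$ tend to $0$ as $T\to+\infty$. There are $V\in C^\infty(\R^2)$, with $M$ the unit circle and $b\equiv1$, and a sequence $T_k\to+\infty$, such that no $T_k$-periodic solution with winding number $1\le|m|\le k$ stays within distance $\rho(T_k)$ of $M$. If $\rho(T)=T^{-1/2}$, no sequence of rescaled $T_k$-periodic solutions has a subsequence converging in $C^1$ to a non-trivial closed geodesic.
\end{Theorem}

\begin{Remark}\rm
Theorem \ref{t:ex} also excludes $C^0$ convergence for all periods at any prescribed rate. We do not decide whether $C^0$ convergence with no rate always holds for all periods. Nor do we claim that the bound in Theorem \ref{t:main} (i) is optimal.
\end{Remark}

The reduction in \cite{m} inverts the normal operator at every loop, which is impossible when $b$ varies. We allow instead a small oscillation in a resonant normal mode. It is classical that such an oscillation acts on the slow motion as a potential proportional to $\o$, see \cite{ru,ta,bo}. For us its energy is a Lagrange multiplier for the resonance condition. We compare the sublevels of the action with those of an explicit model, up to shifts of the level, in the manner of persistent homology. The bad periods are counted with Yomdin's quantitative Sard theorem \cite{y}.

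Section 2 contains notations and preliminary facts, and Section 3 the estimates on the normal oscillations. Theorems \ref{t:all}, \ref{t:main} and \ref{t:ex} are proved in Sections 4, 5 and 6 respectively.

\section{Notations and Preliminaries}

In Sections 2--5 we assume \eqref{eq:attr} and $V=0$ on $M$. We write $\o_-$ and $\o_+$ for the minimum and the maximum of $\o$. Integrals without limits are over $S^1$. The period $T$ is large, the constants $C$ do not depend on it, and
$$
\d=T^{-2}\log T .
$$

\subsection{A change of time}

Write the points near $M$ as $u=x+\o(x)^{-1/2}w\,n_x$, with $x\in M$ and $w\in\R$. A direct computation gives
$$
\o(x)|du|^2=\o(x)|dx|^2+dw^2+wA(x,w)[dx,dx]-w\,dw\,d\log\o(x),
\qquad
\frac{V(u)}{\o(x)}=\frac{w^2}2+w^3\psi(x,w),
$$
with $A$ and $\psi$ smooth. We make the normal frequency constant by a Liouville transformation. Given $(x,w)\in\L\times H^1(S^1)$, functions of a variable $\tau$ (primes denote $d/d\tau$), put
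$$
\s=\s(x)=\Big(\int\frac{d\tau}{\o(x)}\Big)^{-1}\in[\o_-,\o_+],\qquad dt=\frac{\s\,d\tau}{\o(x)},\quad t(0)=0.
$$
Let $\gamma(t)=x(\tau)$ and $U(t)=u(\tau)$. The map $x\mapsto\gamma$ is a homeomorphism of $\L$ which fixes $\L^0$, and it is also a homeomorphism for the $C^1$ topology. Moreover
$$
\s(x)=\int\o(\gamma)\,dt,\qquad F(x):=\frac1{2\s}\int\o(x)|x'|^2\,d\tau=L_0(\gamma).
$$
Smooth variations of smooth loops correspond to each other in both directions. Hence $F$ and $L_0$ have the same min-max levels and corresponding critical points.

Fix a smooth odd function $\chi$ with $\chi(s)=s$ for $|s|\le2$, $0\le\chi'\le1$, and $\chi'$ compactly supported. Put $\tilde w=\chi(Tw)/T$ and define on $\L\times H^1(S^1)$
\begin{gather*}
E=F+Q(\s;w)+R,\qquad Q(\nu;w)=\frac1{2\nu}\int(w'^2-T^2\nu^2w^2),\\
R=\frac1{2\s}\int\Big(\tilde wA(x,\tilde w)[x',x']-\tilde w\tilde w'\,(\log\o(x))'\Big)-T^2\s\int\tilde w^3\psi(x,\tilde w).
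\end{gather*}
If $T\|w\|_\infty<2$, then $E=\int(\frac12|\dot U|^2-T^2V(U))\,dt$. So a critical point of $E$ with $T\|w\|_\infty<2$ gives the solution $U(\cdot/T)$ of \eqref{eq:T}.

Let $N=\int(|x'|^2+w'^2)$. One has $|R|\le C(1+N)/T$ and, where $N$ is bounded,
\begin{equation}\label{eq:R}
\|d_xR\|+|d_wR[w]|\le C/T,\qquad\|d_wR\|\le C.
\end{equation}
The functional that we actually use in place of $R$ is
$$
\hat R=\d\,\chi(R/\d)\,\chi_1(N).
$$
Here $\chi_1:\R\to[0,1]$ is smooth, equal to $1$ for $N\le N_0$ and to $0$ for $N\ge N_0+1$. The constant $N_0$ is chosen larger than certain bounds on $N$ found below, which depend only on $V$ and $c$. We have $|\hat R|\le C\d$ and, at each point,
\begin{equation}\label{eq:hatR}
d\hat R=\vartheta_1\,dR+\vartheta_2\,dN,\qquad 0\le\vartheta_1\le1,\quad|\vartheta_2|\le C\d.
\end{equation}

\subsection{The model functionals}

Let $\eta$ be a parameter with $0<\eta<\frac14\min\{1,1/\o_+\}$. For $a\ge0$ put
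$$
q_a=\tfrac12(a^2-\s^2),\qquad f_a=F+\eta q_a=f_0+\tfrac12\eta a^2,\qquad
h_a=\min\{F,f_a\},\qquad\bar h_a=\max\{F,f_a\}.
$$
The function $h_a$ is non-decreasing in $a$. It equals $f_a$ for $a\le\o_-$ and $F$ for $a\ge\o_+$. Define also
$$
J(x,w)=\frac{T^2}{\s}\int w^2,\qquad a(w)=\Big(\frac{\int w'^2}{T^2\int w^2}\Big)^{1/2},\qquad P(J)=T^2(J-\eta)_+^2 ,
$$
so that $Q(\s;w)=J\,q_{a(w)}$. Let $X_j$ be the space of real trigonometric polynomials of degree at most $j$, let $\Pi_j$ be the $L^2$ projection onto it, and let $e_j=\sqrt2\cos2\pi j\tau$. On the $j$-th Fourier mode $a(w)$ equals
$$
a_j=2\pi j/T.
$$
Minimizing in $J$ we find
\begin{equation}\label{eq:low}
F+Jq_a+P(J)\ge h_a-C\d\qquad\mbox{for all }J\ge0,\ a\ge0.
\end{equation}
Conversely, for $\|v\|_{L^2}=1$ define the continuous function $\varrho(x,v)\ge0$ by
$$
J(x,\varrho v)=\eta\min\{1,(q_{a(v)}(x))_-/\d\}.
$$
Then
\begin{equation}\label{eq:up}
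F+Jq_{a(v)}+P(J)\le h_{a(v)}+C\d\qquad\mbox{at }(x,\varrho(x,v)v).
\end{equation}

\subsection{Almost critical values}

Consider on $\L$ the functionals
\begin{equation}\label{eq:class}
\Phi=\phi_1(\s)\int\o(x)|x'|^2+\phi_2(\s),\qquad\phi_1>0,\quad\phi_1,\phi_2\mbox{ smooth}.
\end{equation}
They include $F$ and $f_a$. As for $L_0$, they satisfy the Palais--Smale condition, their critical points are smooth loops, and their Hessians at these points are Fredholm.

We use the following case of Yomdin's theorem, see \cite{y} and \cite[Chapter 9]{yc}. \emph{If $\varphi$ is of class $C^k$ on a closed ball of $\R^d$ and $0<\lambda\le1$, then $\varphi(\{|\nabla\varphi|\le\lambda\})$ can be covered by $C\lambda^{-d/k}$ intervals of length $\lambda$, with $C$ independent of $\lambda$.}

\begin{Lemma}\label{l:sard}
Let $\Phi$ be as in \eqref{eq:class} and $B>0$. For $0<\lambda\le1$ let $\Sigma(\lambda)$ be the set of loops $x$ with
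$$
\|x\|_{C^2}\le B,\qquad\|d\Phi(x)\|\le B\sqrt\lambda,\qquad|d\Phi(x)\xi|\le B\lambda\|\xi\|_{C^2}\ \mbox{ for all tangent fields }\xi.
$$
Then, for every $\beta>0$, $\Phi(\Sigma(\lambda))$ can be covered by $C\lambda^{-\beta}$ intervals of length $\lambda$. In particular the critical values of $\Phi$ form a closed set of measure zero.
\end{Lemma}

\Proof
As $\lambda\to0$ the sets $\Sigma(\lambda)$ accumulate on a compact set of critical points. So it is enough to work near one critical point $x_*$, in the chart given by the exponential map. Write the fields along $x_*$ as $p+\nu$, with $p$ in the kernel of the Hessian and $\nu$ orthogonal to it in $L^2$. The equation $d_\nu\Phi=0$ has a unique small solution $\nu(p)$. The Implicit Function Theorem applies also to the Euler--Lagrange operator from $C^2$ to $C^0$, so $p\mapsto\nu(p)$ is smooth with values in $C^2$. Put $\varphi(p)=\Phi(p+\nu(p))$.

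Let $p+\nu\in\Sigma(\lambda)$. Then $\|\nu-\nu(p)\|_{H^1}\le C\sqrt\lambda$, whence $\Phi(p+\nu)=\varphi(p)+O(\lambda)$. For a unit vector $e$ of the kernel put $e_p=e+D\nu(p)e$, which is bounded in $C^2$. Since $d^2\Phi(p+\nu(p))[e_p,\cdot]$ vanishes in the directions $\nu$, we get
$$
d\varphi(p)e=d\Phi(p+\nu(p))e_p=d\Phi(p+\nu)e_p+O(\lambda)=O(\lambda).
$$
Now apply Yomdin's theorem with $k$ large.
\QED

\subsection{Homology of sublevels}

For a continuous function $G$ and $I=[y,y']$ put
$$
W(G;I)=H_*(\{G<y'\},\{G<y\};\Z).
$$
If $G$ is $C^1$, satisfies the Palais--Smale condition and has no critical value in $I$, then $W(G;I)=0$, see \cite{c}. If $G_1\le G_2+s$, the inclusion induces a map $W(G_2;I)\to W(G_1;I+s)$.

\begin{Lemma}\label{l:link}
Let $G:\L\times H^1(S^1)\to\R$ and $h:\L\to\R$ be continuous, with $G(x,w)\ge h(x)-s$ whenever $\Pi_jw=0$. Put
$$
Y^y=(\{h<y\}\times X_j)\cup(\L\times(X_j\setminus0)),
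$$
so that $\pi(x,w)=(x,\Pi_jw)$ maps $\{G<y\}$ into $Y^{y+s}$. Let $\hat z$ and $z$ be cycles for $W(G;I)$ and $W(h;I+s)$. Suppose that $\pi(\hat z)$ is homologous in $(Y^{y'+s},Y^{y+s})$ to $z\times D$, where $D$ is a ball of $X_j$ centered at $0$. If $W(G;I)=0$, then $z$ vanishes in $W(h;I+s)$.
\end{Lemma}

\Proof
By excision, $(Y^{y'+s},Y^{y+s})$ has the homology of the product of pairs
$$
(\{h<y'+s\},\{h<y+s\})\times(X_j,X_j\setminus0).
$$
By the K\"unneth formula, $z\mapsto z\times D$ is an isomorphism from $W(h;I+s)$ onto this homology.
\QED

\section{About the normal oscillations}

The critical points considered below solve the Euler--Lagrange system of a Lagrangian which is quadratic and positive definite in the velocities, with a continuous forcing term. Hence they are of class $C^2$. The next Lemma applies to all of them. We denote by $\nabla_w$ the $L^2$ gradient.

\begin{Lemma}\label{l:osc}
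Fix $C_0>1$. Let $\mu,\nu\in[1/C_0,C_0]$ and $R_*=\vartheta_1R+\vartheta_2N$, with constants $0\le\vartheta_1\le1$ and $|\vartheta_2|\le C_0\d$. Let $(x,w)$ be of class $C^2$, with $N+T^2\int w^2\le C_0$, and suppose that
\begin{gather}
d_x(F+R_*)\xi=\int f\cdot\xi\quad\mbox{for all }\xi,\qquad\|f\|_\infty\le C_0,\label{eq:x}\\
w''+T^2\mu^2w=g+g_0,\qquad g=\nu\nabla_wR_*,\qquad\|g_0\|_\infty\le C_0(1+\|g\|_{L^1}).\label{eq:w}
\end{gather}
Put $Z=e^{-iT\mu\tau}(w'+iT\mu w)$. Then for $T$ large:
\begin{description}
\item{(i)} $\|x\|_{C^2}+\|w'\|_\infty+T\|w\|_\infty\le C$;
\item{(ii)} $\big|\int_0^{\tau_0}\phi\,e^{-iT\mu\tau}g\,d\tau\big|\le CT\d\,\|\phi\|_{C^1}$ for $0\le\tau_0\le1$ and $\phi\in C^1(\R)$;
\item{(iii)} if $g_0=0$, then on $[0,1]$ one has $Z=Z(0)+O(T\d)$ and $|Z|^2=2\mu^2\s J+o(1)$;
\item{(iv)} if $T\|w\|_\infty<2$, then $|R|\le CT^{-2}$, $|d_xR[\xi]|\le CT^{-2}\|\xi\|_{C^2}$ and $|\int gw|\le C\d$.
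\end{description}
\end{Lemma}

\Proof
We have $|\tilde w|\le C/T$ and $|(\tilde w^2)''|\le C(w'^2+|w''|/T)$. Hence \eqref{eq:x} gives
\begin{equation}\label{eq:1}
|x''|\le C(1+|x'|^2+w'^2+|w''|/T).
\end{equation}
Computing $\nabla_wR$ we find
\begin{equation}\label{eq:2}
g=\chi'(Tw)\big(g_1+g_2\,\chi(Tw)^2\big)+O\Big(\frac{1+|x'|^2+|x''|}T+\d|w''|\Big),
\end{equation}
where $g_1=\frac{\nu\vartheta_1}{2\s}A(x,0)[x',x']$ and $g_2=-3\nu\vartheta_1\s\psi(x,0)$. Finally, by \eqref{eq:w},
\begin{equation}\label{eq:3}
|w''|\le CT^2|w|+|g|+|g_0|.
\end{equation}
Integrating these three relations we obtain $\|g\|_{L^1}+\|x''\|_{L^1}\le C$. Thus $x'$ and $g_0$ are bounded. Since $Z'=e^{-iT\mu\tau}(g+g_0)$ and $\int|Z|^2\le C$, also $Z$ is bounded. Using \eqref{eq:1}--\eqref{eq:3} pointwise we now get $|x''|+|g|\le C$ and $|w''|\le CT$. This proves (i), and shows that $Z$, $g_1$ and $g_2$ are uniformly Lipschitz.

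Let $\ell=\pi/(T\mu)$. We use an elementary fact: if $v$ is bounded and $v(\tau+\ell)=-v(\tau)+O(\lambda)$ with $\lambda\ge1/T$, then the integral of $v$ over any subinterval of $[0,1]$ is $O(\lambda)$. From $Tw=\mu^{-1}{\rm Im}(Ze^{iT\mu\tau})$ it follows that
\begin{equation}\label{eq:anti}
Tw(\tau+\ell)=-Tw(\tau)+O(1/T).
\end{equation}
The functions $\chi'$ and $\chi^2$ are even, so \eqref{eq:2} yields $g(\tau+\ell)=g(\tau)+O(T\d)$. This implies (ii). If $g_0=0$, then (ii) gives $Z=Z(0)+O(T\d)$, and (iii) follows on computing $T^2\int w^2=\s J$.

For a periodic Lipschitz function $\phi$, \eqref{eq:anti} and an integration by parts show that
$$
\int\phi w,\qquad T^2\int\phi w^3,\qquad\int\phi ww'\qquad\mbox{are }O(T^{-2}\|\phi\|_{\rm Lip}).
$$
If $T\|w\|_\infty<2$, each of the three quantities in (iv) is a sum of such integrals, up to an error of the stated size.
\QED

\begin{Definition}
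A period $T$ is $\eta$-good if $E$ has a critical point with
\begin{equation}\label{eq:good}
T\|w\|_\infty<2,\qquad J\le2\eta,\qquad|E-c|\le\sqrt\eta.
\end{equation}
\end{Definition}

\begin{Lemma}\label{l:conv}
Let $\eta_i\to0$ and $T_i\to+\infty$, and let $(x_i,w_i)$ be critical points of $E$ satisfying \eqref{eq:good} with $\eta=\eta_i$, $T=T_i$. Then the corresponding loops $U_i$ satisfy ${\rm dist}_{C^1}(U_i,\mathcal K_c)\to0$.
\end{Lemma}

\Proof
By \eqref{eq:good}, $N$ is bounded uniformly in $i$. Lemma \ref{l:osc} applies with $R_*=R$, $\mu=\nu=\s$ and $g_0=0$. Since $J\to0$, part (iii) gives $\|w_i'\|_\infty+T_i\|w_i\|_\infty\to0$. Together with \eqref{eq:R}, this implies $F(x_i)\to c$ and $dF(x_i)\to0$. The loops $x_i$ are bounded in $C^2$, so they accumulate in $C^1$ at critical points of $F$ at level $c$.
\QED

\section{The case of one resonant mode}

In this Section we show that a topological change in the sublevels of $h_a$, not accounted for by $F$ or by $f_a$, produces solutions for every large period. We then deduce Theorem \ref{t:all}. The parameter $\eta$ is fixed.

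\begin{Proposition}\label{p:one}
Suppose that there are arbitrarily large periods which are not $\eta$-good. Let $a\ge0$, and let $I\subset(c-\sqrt\eta,c+\sqrt\eta)$ be a compact interval containing no critical value of $F$ and no critical value of $f_a$. Then
$$
W(h_a;I)=0,\qquad W(\bar h_a;I)=0.
$$
\end{Proposition}

\Proof
The sublevels of $h_a$ and $\bar h_a$ are the unions and the intersections of those of $F$ and $f_a$. By the Mayer--Vietoris sequence it suffices to treat $h_a$, and we may assume $a\in[\o_-,\o_+]$. Fix a compact interval $I'$ with the same properties as $I$, containing $I$ in its interior.

Let $T$ be large and not $\eta$-good, and let $k$ be an integer nearest to $aT/2\pi$. Write $w=w_k+w^\perp$, where $w_k=(\Pi_k-\Pi_{k-1})w$, and put $J_k=J(x,w_k)$. Let $\tilde\s$ be a smooth function of $\s$, with derivative in $[0,1]$, such that
$$
|\tilde\s-a_k|\le\pi/T,\qquad\tilde\s=\s\ \mbox{ if }\ |\s-a_k|\le\pi/(2T).
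$$
The form $Q(\tilde\s;\cdot)$ is negative definite on $X_{k-1}$ and positive definite on the modes of degree larger than $k$. Define
$$
G_k=F+J_k\,q_{a_k}+P(J_k)+Q(\tilde\s;w^\perp)+\hat R .
$$

For fixed $T$, $G_k$ satisfies the Palais--Smale condition. Indeed, along a Palais--Smale sequence with $N\ge N_0+1$ we have $w^\perp\to0$, and then the level bounds $F$ and $J_k$. If $N\le N_0+1$, testing with $w^\perp$ bounds $\int w^2$. A bounded sequence has a convergent subsequence in the usual way, because by \eqref{eq:hatR} the part of top order is positive definite.

\smallskip\noindent
\emph{Step 1: $G_k$ has no critical value in $I'$.}
Let $(x,w)$ be a critical point at such a level. Put $g=\tilde\s\nabla_w\hat R$ and $g_k=(\Pi_k-\Pi_{k-1})g$. The equations in $w$ are
\begin{equation}\label{eq:wk}
(w^\perp)''+T^2\tilde\s^2w^\perp=g-g_k,\qquad 2T^2\big(q_{a_k}+P'(J_k)\big)w_k=-\frac{\s}{\tilde\s}\,g_k .
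\end{equation}
If $N\ge N_0+1$, then $g=0$, so $w^\perp=0$ and $J_k\le\eta+CT^{-2}$. The level then bounds $N$ independently of $N_0$, a contradiction. Hence $N\le N_0+1$.

It follows that $J_k\le C$. Testing \eqref{eq:wk} with $w^\perp$ and $w_k$ and using \eqref{eq:R}, we see that $T^2\int w^2$ and $J_k(q_{a_k}+P')$ are bounded. The equation in $x$ is
\begin{equation}\label{eq:xk}
dF+J_k\,dq_{a_k}+d_x\hat R=\Big(\frac{J_k}\s(q_{a_k}+P')-\frac{d\tilde\s}{d\s}\,\partial_\nu Q(\tilde\s;w^\perp)\Big)d\s ,
\end{equation}
which has the form \eqref{eq:x}. So Lemma \ref{l:osc} applies with
$$
\mu=\nu=\tilde\s,\qquad g_0=-g_k+(T^2\tilde\s^2-4\pi^2k^2)w_k.
$$

Let $\phi=e^{i(T\tilde\s-2\pi k)\tau}$. Part (ii) of the Lemma gives $\|g_k\|_\infty=O(T\d)$. It also shows that
$$
Z^\perp=e^{-iT\tilde\s\tau}\big((w^\perp)'+iT\tilde\s w^\perp\big)
$$
is constant on $[0,1]$ up to $O(T\d)$. Now $\int_0^1\phi Z^\perp=0$, because $w^\perp$ has no mode $k$, while $|\int_0^1\phi|\ge2/\pi$. Therefore $Z^\perp=O(T\d)$. Using also the second equation in \eqref{eq:wk}, we obtain
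\begin{equation}\label{eq:small}
\|(w^\perp)'\|_\infty+T\|w^\perp\|_\infty\le CT\d,\qquad|q_{a_k}+P'(J_k)|\,\sqrt{J_k}\le C\d .
\end{equation}
In particular $J_k\le\eta+CT^{-2}$ and $P(J_k)=o(1)$.

Suppose that such critical points exist for a sequence $T\to+\infty$. Along a subsequence, $x$ converges in $C^1$ and $J_k\to J_\infty\in[0,\eta]$. By \eqref{eq:xk} and \eqref{eq:small}, the limit loop is a critical point of $F+J_\infty q_a$ with value in $I'$. The hypothesis excludes $J_\infty=0$ and $J_\infty=\eta$. Thus for $T$ large $P$ vanishes near $J_k$, and \eqref{eq:small} gives $|\s-a_k|\le C\d<\pi/(2T)$. Moreover
$$
T\|w\|_\infty\le\sqrt{2\s J_k}+o(1)<2,
$$
and the level bounds $N$ independently of $N_0$, so $N<N_0$. Finally $|R|<\d$ by Lemma \ref{l:osc} (iv). Hence $G_k=E$ near $(x,w)$, and \eqref{eq:good} holds. This contradicts the choice of $T$.

\smallskip\noindent
\emph{Step 2: conclusion.}
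Let $z$ be a cycle for $W(h_a;I)$. Its support is compact, so it is a cycle for $W(h_a;I-2s)$ for some $s>0$ with $I-s\subset I'$. Take $T$ as above and large with respect to $1/s$. By \eqref{eq:low}, $G_k\ge h_a-s$ whenever $\Pi_{k-1}w=0$. By \eqref{eq:up}, for some $c_T>0$,
$$
G_k\big(x,\,p+\varrho(x,e_k)e_k\big)\le h_a(x)+s-c_T\|p\|^2,\qquad p\in X_{k-1}.
$$
So, if $D$ is a large ball of $X_{k-1}$, the image $\hat z$ of $z\times D$ under $(x,p)\mapsto(x,p+\varrho(x,e_k)e_k)$ is a cycle for $W(G_k;I-s)$. This group vanishes by Step 1. Since $\pi(\hat z)=z\times D$, Lemma \ref{l:link} shows that $z$ vanishes in $W(h_a;I)$.
\QED

\noindent
{\it Proof of Theorem \ref{t:all}.}
By Lemma \ref{l:conv} and a diagonal argument, it is enough to show that for each small $\eta$ all large periods are $\eta$-good. Suppose that this fails, so that Proposition \ref{p:one} applies.

(a) Let $K$ be the set of minimizers of $F$ on $\L$, and put $\bar a=\max_K\s$ and $m(a)=\inf\bar h_a$. Recall that $\bar h_a=F+\eta(q_a)_+$. The function $m$ is continuous and non-decreasing, and $m(\bar a)=c$. For $a>\bar a$ we have $m(a)>c$, because minimizing sequences of $F$ accumulate on $K$.

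On $K$ we have $dF=0$ and, by hypothesis, $d\s\ne0$. If $a\ge\bar a$ is close to $\bar a$, the almost minimizers $x$ of $\bar h_a$ are close to $K$, and $(a-\s(x))_+$ is small. Let $x_t$ be the flow of $\nabla\s/\|\nabla\s\|^2$ starting at $x$. Then $\s(x_t)=\s(x)+t$, and for small $t>0$
$$
\bar h_{a+t}(x_t)\le\bar h_a(x)+F(x_t)-F(x)+\eta t\,(a-\s(x))_+\le\bar h_a(x)+\tfrac12\eta\,\o_-t .
$$
Hence, on a short interval $A=[\bar a,\bar a']$, $m$ is Lipschitz with constant $\frac12\eta\o_-$ and $m<c+\sqrt\eta$. In particular $a\mapsto m(a)-\frac12\eta a^2$ is bi-Lipschitz on $A$. Since $f_a=f_0+\frac12\eta a^2$, Lemma \ref{l:sard} shows that $m(a)$ is a critical value of $f_a$ only for $a$ in a null subset of $A$.

On the other hand $W(\bar h_a;I)\ne0$ for every interval $I$ with $m(a)$ in its interior. By Proposition \ref{p:one}, $m(a)$ is therefore a critical value of $F$ for almost every $a\in A$. Since $m$ is Lipschitz, Lemma \ref{l:sard} implies that $m(A)$ has measure zero. This is absurd, because $m(A)$ is a non-trivial interval.

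(b) Let $c=L_0(\gamma_0)$, let $x_*$ correspond to $\gamma_0$, and let $O$ be its orbit under translations of $\tau$. It is a non-degenerate critical circle of $F$.

We first isolate its level. Let $\Xi$ be a smooth cut-off function of the squared $L^2$ distance from $O$. We take it equal to $0$ near $O$, and equal to $1$ outside a closed $L^2$ neighbourhood of $O$ which contains no other critical point with $F\le c+1$. Choose $\kappa>0$ small and such that $c-\kappa$ is not a critical value of $F$. By the Palais--Smale condition, $O$ is the only critical set of $F+\kappa\Xi$ with value in some interval $[c-2r,c+2r]$.

From now on we replace $F$ by $F+\kappa\Xi$, also in the definitions of $E$, $f_a$, $h_a$ and $\bar h_a$. The differential $d\Xi$ is represented by a bounded continuous function, which can be included in the term $f$ of \eqref{eq:x}. So Section 3 and Proposition \ref{p:one} hold with the same proofs. The loops $x_i$ of Lemma \ref{l:conv} now approach $O$, near which $\Xi=0$. Thus they give true solutions, which converge to $\gamma_0$ after a translation in time.

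By Morse--Bott theory there is a class $\alpha\ne0$ in $W(F;[c-r,c+r])$. For $\Psi$ continuous and uniformly close to $F$, let $c(\Psi)$ be the infimum of $\max\Psi$ over the cycles representing $\alpha$. This number is monotone in $\Psi$ and close to $c$. Moreover $W(\Psi;I)\ne0$ for every short interval $I$ with $c(\Psi)$ in its interior.

Let $\eta$ be small, $0\le J\le\eta$, $\s_0=\s(x_*)$, and $a^2=\s_0^2+2t$ with $t$ small. The functional $F+Jq_a$ has exactly one critical orbit with value in $[c-r,c+r]$. Expanding around $x_*$, we find that this value is
$$
c(F+Jq_a)=c+Jt-\tfrac12J^2\s_0^2\,\mathcal T+O(J^3).
$$
Here $\mathcal T=\mathcal T(\gamma_0)$, because $F-J\s$ corresponds to $L_0-J\int\o(\gamma)$ under the change of time.

Choose $t=\frac12\eta\s_0^2\mathcal T+O(\eta^2)$ so that $c(f_a)=c$. Then $c$ is the only critical value of $F$ or of $f_a$ in $[c-r,c+r]$. Since $c(h_a)$ and $c(\bar h_a)$ are $c+O(\eta)$, Proposition \ref{p:one} gives $c(h_a)=c(\bar h_a)=c$. But $h_a\le F+\frac\eta2q_a\le\bar h_a$, while
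$$
c\big(F+\tfrac\eta2q_a\big)=c+\tfrac18\eta^2\s_0^2\,\mathcal T+O(\eta^3)\ne c .
$$
This contradiction concludes the proof.
\QED

\section{Proof of Theorem \ref{t:main}}

We now keep all the normal modes and penalize their total size. Subsection 5.1 locates the critical points created by the penalization. Subsection 5.2 shows that, for most periods, these cannot account for the min-max level.

The number $c$ is a critical value of $f_0=F-\frac12\eta\s^2$ if and only if $\eta/2$ is a critical value of $(F-c)/\s^2$. By Lemma \ref{l:sard} this happens only for a null set of $\eta$. We fix $\eta$ outside this set. Then there are $a_*\in(0,\o_-]$ and $r\in(0,\sqrt\eta)$ such that
\begin{equation}\label{eq:astar}
f_a\mbox{ has no critical value in }[c-r,c+r]\qquad\mbox{for }0\le a\le a_*.
\end{equation}

\subsection{The penalized functional}

Define
$$
G=F+Q(\s;w)+P(J)+\hat R.
$$
This functional is coercive, and satisfies the Palais--Smale condition for the same reason as $G_k$.

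\begin{Proposition}\label{p:pen}
There is $B>0$ with the following property. Let $T$ be large and not $\eta$-good, and let $(x,w)$ be a critical point of $G$ with $|G-c|\le r$. Then
$$
\|x\|_{C^2}\le B,\qquad\|df_0(x)\|\le B/T,\qquad|df_0(x)\xi|\le B\d\|\xi\|_{C^2},
$$
and $|f_{a_j}(x)-G(x,w)|\le B\d$ for some $j$ with $a_*/2\le a_j\le\o_++1$.
\end{Proposition}

\Proof
The level gives
$$
F+\frac1{2\s}\int w'^2+P(J)\le c+1+\tfrac12\o_+^2J.
$$
Hence $J\le\eta+C/T$ and $N<N_0$, so $\vartheta_2=0$ in \eqref{eq:hatR}. The equation in $w$ is
\begin{equation}\label{eq:mu}
w''+T^2\mu^2w=g=\s\nabla_w\hat R,\qquad\mu^2=\s^2-2P'(J),
\end{equation}
where for the moment $\mu^2$ is just a real number.

If $J\le\eta$, then $\mu=\s$ and Lemma \ref{l:osc} applies. Parts (iii) and (iv) give $T\|w\|_\infty<2$ and $|R|<\d$. Then $(x,w)$ is a critical point of $E$ satisfying \eqref{eq:good}, which is excluded. So $J>\eta$.

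Put $a=a(w)$. Testing \eqref{eq:mu} with $w$ and using \eqref{eq:R} we get
\begin{equation}\label{eq:amu}
a^2-\mu^2=-\frac1{\s J}\int gw=O(1/T).
\end{equation}
In particular $\mu^2\ge-C/T$, so $P'(J)\le C$. Hence $J=\eta+O(T^{-2})$ and $P(J)=O(T^{-2})$. Recall that $Q=Jq_a$, and note that $q_a+P'(J)=\frac12(a^2-\mu^2)$. The value of $G$ and the equation in $x$ therefore give
\begin{equation}\label{eq:f0}
f_a(x)=G(x,w)+O(\d),\qquad df_0(x)=-\vartheta_1\,d_xR+O\big(|a^2-\mu^2|+T^{-2}\big)\,d\s .
\end{equation}
Thus $\|df_0(x)\|\le C/T$. By \eqref{eq:astar} and the Palais--Smale condition for $f_0$, we have $a>a_*$ for $T$ large.

So $\mu$ can be taken real, positive and bounded away from zero, and Lemma \ref{l:osc} applies with $g_0=0$. It gives the $C^2$ bound and $T\|w\|_\infty<2$. By part (iv) and \eqref{eq:amu}, $a^2-\mu^2=O(\d)$. Then part (iv) and \eqref{eq:f0} give the estimate on $df_0(x)\xi$.

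Finally, the periodicity of $w$ means that $Z(1)=e^{-iT\mu}Z(0)$. By part (iii), $|Z(0)|$ is bounded away from zero and $Z(1)=Z(0)+O(T\d)$. Hence $e^{iT\mu}=1+O(T\d)$, that is, $\mu=a_j+O(\d)$ for some $j$. Then also $a=a_j+O(\d)$, and \eqref{eq:f0} concludes the proof.
\QED

Since $h_{a_j}\le h_{a_{j+1}}$, for each interval $I$ we have a map
$$
\iota_j:W(h_{a_{j+1}};I)\to W(h_{a_j};I).
$$

\begin{Lemma}\label{l:step}
There is $C_1>0$ such that, for all $j\ge0$ and all $I$, the following holds. If $G$ has no critical value in $I+C_1\d$, then every element of $\ker\iota_j$ vanishes in $W(h_{a_{j+1}};I+2C_1\d)$.
\end{Lemma}

\Proof
Let $I=[y,y']$ and $h=h_{a_{j+1}}$. By \eqref{eq:low} and \eqref{eq:up} we can choose $C_1$ so that
\begin{equation}\label{eq:two}
G(x,w)\ge h(x)-C_1\d\ \mbox{ if }\Pi_jw=0,\qquad G(x,\varrho(x,v)v)\le h_{a(v)}(x)+C_1\d .
\end{equation}
Let $z$ be a cycle of degree $d$ representing an element of $\ker\iota_j$. Then $z=\partial z_1+z_2$, with $z_1$ supported in $\{h_{a_j}<y'\}$ and $z_2$ in $\{h_{a_j}<y\}$.

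Let $D_+$ be the hemisphere of unit vectors $v\in X_j\oplus\R e_{j+1}$ with $\int ve_{j+1}\ge0$. Its boundary is the unit sphere of $X_j$, and $\Pi_j$ maps $D_+$ homeomorphically onto the unit ball $D$ of $X_j$. We have $a(v)\le a_{j+1}$ on $D_+$ and $a(v)\le a_j$ on $\partial D_+$. The chain
$$
z_*=z\times D_+-(-1)^dz_1\times\partial D_+
$$
has boundary $\partial z\times D_++(-1)^dz_2\times\partial D_+$. So $h_{a(v)}(x)<y'$ on $z_*$ and $h_{a(v)}(x)<y$ on $\partial z_*$. By \eqref{eq:two}, the image $\hat z$ of $z_*$ under $(x,v)\mapsto(x,\varrho v)$ is a cycle for $W(G;I+C_1\d)$, and this group is zero.

We apply Lemma \ref{l:link} with $s=C_1\d$. Consider the homotopy
$$
(x,v)\mapsto\big(x,((1-t)\varrho+t)\,\Pi_jv\big),\qquad 0\le t\le1.
$$
It keeps $z_*$ in $Y^{y'+2s}$ and $\partial z_*$ in $Y^{y+2s}$. For $t=0$ this follows from \eqref{eq:two}. For $t>0$ it holds because $h<y'$ on $z$, $h<y$ on $\partial z$, and $\Pi_jv\ne0$ on $\partial D_+$. At $t=1$ we obtain $z\times D$ plus a chain in $\L\times(X_j\setminus0)$. Hence $\pi(\hat z)$ is homologous to $z\times D$, and the Lemma follows.
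\QED

\subsection{Counting the bad periods}

\begin{Proposition}\label{p:count}
Let $0<\beta<1/3$. For $S$ large, the periods in $[S,S+1]$ which are not $\eta$-good lie in a finite union of intervals of total length at most $CS^{-1+3\beta}$.
\end{Proposition}

\Proof
If all large periods are $\eta$-good there is nothing to prove. So we may assume that Proposition \ref{p:one} applies.

Put $\lambda=S^{-2+2\beta}$, and consider the set $\Sigma(\lambda)$ of Lemma \ref{l:sard} for $\Phi=f_0$. We take $B$ as in Proposition \ref{p:pen}, and so large that $\Sigma(\lambda)$ contains all critical points with $f_0\le c+1$. By Lemma \ref{l:sard}, the set
$$
\big\{a\in[a_*/2,\o_++1]:\ |f_a(x)-c|\le4\lambda\ \mbox{ for some }x\in\Sigma(\lambda)\big\}
$$
is contained in a union $\mathcal D\subset[a_*/2,\o_++1]$ of at most $CS^\beta$ intervals of length at most $C\lambda$. For each of these intervals, the periods $T\in[S,S+1]$ such that some $a_j=2\pi j/T$ lies in it form a bounded number of intervals of length at most $CS\lambda$. Their total length is at most $CS^{-1+3\beta}$.

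It remains to prove that $T\in[S,S+1]$ is $\eta$-good if no $a_j$ lies in $\mathcal D$. Suppose not. By Proposition \ref{p:pen},
\begin{equation}\label{eq:free}
G\mbox{ has no critical value in }[c-3\lambda,c+3\lambda].
\end{equation}
Let $I=[c-\lambda,c+\lambda]$. We call $s\in[0,\lambda]$ \emph{regular} if the endpoints of $I+s$ are not critical values of $F$. Almost every $s$ is regular. Let $j_*$ be the first index with $a_{j_*}\ge\o_+$. We call $j<j_*$ \emph{exceptional} if $[a_j,a_{j+1}]$ meets $\mathcal D$. There are at most $CS^\beta$ exceptional indices.

\smallskip\noindent
\emph{Claim: if $j$ is not exceptional and $s$ is regular, then $\iota_j$ is an isomorphism for the interval $I+s$.}

Let $y$ be an endpoint of $I+s$. By \eqref{eq:astar} and the definition of $\mathcal D$, there is $\e>0$ such that $[y-\e,y+\e]$ contains no critical value of $F$, nor of any $f_a$ with $a\in[a_j,a_{j+1}]$. If $a<a'$ are close points of this interval, then
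$$
\{h_a<y-\e\}\subset\{h_{a'}<y\}\subset\{h_a<y\}\subset\{h_{a'}<y+\e\}.
$$
By Proposition \ref{p:one}, both compositions of two consecutive inclusions are isomorphisms in homology. Hence so is the middle inclusion. Subdividing $[a_j,a_{j+1}]$ and using the five lemma, we obtain the Claim.

\smallskip
Let $z$ be a cycle in $\{F<c+\lambda\}$ representing the class which defines $c$. Since $h_{a_j}\le F$, it defines an element of $W(h_{a_j};I+s)$ for all $j$ and all $s\ge0$. We construct regular numbers $s_0\le s_1\le\dots\le s_{j_*}$ such that $z$ vanishes in $W(h_{a_j};I+s_j)$.

Since $h_0=f_0$, by \eqref{eq:astar} we can take any regular $s_0\le\d$. Suppose $s_j$ has been found. If $j$ is not exceptional, the Claim allows us to take $s_{j+1}=s_j$. If $j$ is exceptional, Lemma \ref{l:step} and \eqref{eq:free} allow us to take any regular $s_{j+1}\in[s_j+2C_1\d,\,s_j+3C_1\d]$. Throughout the construction
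$$
s_j\le CS^\beta\d\le CS^{-2+\beta}\log S<\lambda/2,
$$
so all the intervals involved lie in $[c-3\lambda,c+3\lambda]$.

Since $h_{a_{j_*}}=F$, the cycle $z$ vanishes in $W(F;I+s_{j_*})$. Therefore it is homologous, relative to $\L^0$, to a cycle in $\{F<c-\lambda/2\}$. This contradicts the definition of $c$.
\QED

\noindent
{\it Proof of Theorem \ref{t:main}.}
Choose $\eta_i\to0$ outside the null set discarded above. By Proposition \ref{p:count} there are integers $S_1<S_2<\dots$ with the following property. For every integer $S\ge S_i$, the periods in $[S,S+1]$ which are not $\eta_i$-good lie in a set $\mathcal E_{i,S}\subset[S,S+1]$ of measure at most $S^{-1+1/i}$. Let $\mathcal E$ be the union of $(0,S_1)$ and of the sets $\mathcal E_{i,S}$ with $S_i\le S<S_{i+1}$. Then (i) holds, and (ii) follows from Lemma \ref{l:conv}.
\QED

\section{Resonant periods}

In this Section we prove Theorem \ref{t:ex}. We start from the isochronous potential of the Ermakov--Pinney equation \cite{p} and add small resonant forcing terms. Resonant forcing is also the mechanism of Neishtadt's example of a slow manifold which does not persist, see \cite[Section 1.3]{kw}. Here we must in addition exclude the orbits which oscillate around $M$.

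Let $(r,\varphi)$ be polar coordinates and $s=r^2-1$. Let $V_0\in C^\infty(\R^2)$ be equal to $\frac18(r-1/r)^2$ for $\frac12\le r\le2$. The unit circle is critical for $V_0$, with $b\equiv1$. Consider a solution with energy $e$ for a potential of the form
$$
V_0+\lambda\,r^{-2}p(s)\,\Gamma(\varphi),
$$
contained in the annulus $\frac12\le r\le2$. From $\ddot s=4e-4V-2r\partial_rV$ one computes
\begin{equation}\label{eq:s}
\ddot s+s=4e-4\lambda\,p'(s)\,\Gamma(\varphi).
\end{equation}
Fix a smooth function $\chi_2$ with compact support, equal to $1$ near $0$. For integers $k$ and $K$, with $K$ a multiple of $k!$, put
$$
p_\e(s)=s\,(1-\chi_2(s/\e)),\qquad\Gamma(\varphi)=\sum_{l=1}^k\cos\frac{K\varphi}l .
$$
The derivatives $p_\e'$ are uniformly bounded, and tend to $1$ locally uniformly in $s\ne0$ as $\e\to0$.

\begin{Lemma}\label{l:ex}
There is $\rho_0\in(0,\frac14)$ with the following property. Let $0<\rho\le\rho_0/k^2$. If $\e,\lambda>0$ are small enough, depending on $k$, $K$ and $\rho$, then the potential $V_0+\lambda r^{-2}p_\e(s)\Gamma(\varphi)$ has no $2\pi K$-periodic solution in $\{|r-1|\le\rho\}$ with winding number $1\le|m|\le k$.
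\end{Lemma}

\Proof
Suppose there are such solutions for a sequence $(\e,\lambda)\to0$. By \eqref{eq:s} they satisfy
$$
\int_0^{2\pi K}e^{it}p_\e'(s)\Gamma(\varphi)\,dt=0.
$$
Their accelerations are bounded. So a subsequence converges in $C^1$ to a $2\pi K$-periodic solution for $V_0$, in the same annulus, with winding number $1\le|m|\le k$. For this solution $s=4e+A\cos(t-t_0)$ with $e>0$, so $s$ vanishes only finitely many times. By dominated convergence
\begin{equation}\label{eq:mel}
\int_0^{2\pi K}e^{it}\,\Gamma(\varphi(t))\,dt=0 .
\end{equation}
By conservation of angular momentum, $\dot\varphi$ is a constant multiple of $r^{-2}=1+O(\rho)$. It is $2\pi$-periodic, with mean $m/K$. Hence $\varphi(t)=\varphi_0+mt/K+O(\rho k/K)$, and
$$
\Gamma(\varphi(t))=\sum_{l=1}^k\cos\Big(\frac{K\varphi_0}l+\frac{mt}l\Big)+O(k^2\rho).
$$
Only the term $l=|m|$ of this sum contributes to \eqref{eq:mel}. So the integral has modulus at least $2\pi K(\frac12-Ck^2\rho)$, with $C$ an absolute constant. This is positive if $\rho_0$ is small, a contradiction.
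\QED

\noindent
{\it Proof of Theorem \ref{t:ex}.}
We say that a potential has property $(P_k)$ if it has no $T_k$-periodic solution in $\{|r-1|\le\rho(T_k)\}$ with winding number $1\le|m|\le k$. By the Ascoli Theorem, once $T_k$ is fixed this property is stable under small $C^1$ perturbations of the potential.

Suppose that $T_1,\dots,T_{k-1}$ and $V_1,\dots,V_{k-1}$ have been chosen, with $V_{k-1}=V_0$ near $M$. Suppose also that, for $1\le j<k$, every potential within $C^1$ distance $\e_j$ of $V_j$ has property $(P_j)$. Take $T_k=2\pi K$, where $K$ is a multiple of $k!$ so large that $\rho(T_k)\le\rho_0/k^2$ and $V_{k-1}=V_0$ near $\{|r-1|\le\rho(T_k)\}$. Put
$$
V_k=V_{k-1}+\lambda\,\chi_3(r)\,r^{-2}p_\e(s)\,\Gamma(\varphi),
$$
where $\chi_3$ is a fixed cut-off function, supported in $(\frac12,2)$ and equal to $1$ near $[\frac34,\frac54]$. By Lemma \ref{l:ex} we can choose first $\e$ and then $\lambda$ so that $V_k$ has property $(P_k)$ and
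$$
\|V_k-V_{k-1}\|_{C^k}\le2^{-k}\min\{1,\e_1,\dots,\e_{k-1}\}.
$$
Again $V_k=V_0$ near $M$, so the induction continues. The limit $V$ of the $V_k$ is smooth and has all the properties $(P_k)$. Moreover $V-V_0$ vanishes to infinite order on $M$, so $M$ is critical and $b\equiv1$.

For the last assertion, suppose that rescaled $T_k$-periodic solutions $U_k$ converge in $C^1$, along a subsequence, to a non-trivial closed geodesic. Their winding number is eventually a fixed $m\ne0$. The function $y=|U_k|-1$ tends uniformly to $0$, has bounded derivative, and satisfies $\ddot y=-T_k^2\,\partial_rV+O(1)$. Near $M$ one has $y\,\partial_rV\ge y^2/2$. Multiplying by $y$ and integrating we get $T_k^2\int y^2\le C$, whence $\|y\|_\infty\le CT_k^{-2/3}$. If $\rho(T)=T^{-1/2}$, this contradicts $(P_k)$ for $k$ large.
\QED

\begin{thebibliography}{99}

\bibitem{bo} Bornemann, F.: {\em Homogenization in Time of Singularly Perturbed Mechanical Systems}, Lecture Notes in Math. 1687, Springer, 1998.

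\bibitem{c} Chang, K.C.: {\em Infinite Dimensional Morse Theory and Multiple Solution Problems}, Birkh\"auser, 1993.

\bibitem{gl} Gelfreich, V., Lerman, L.: {\em Long-periodic orbits and invariant tori in a singularly perturbed Hamiltonian system}, Physica D {\bf 176} (2003), 125--146.

\bibitem{k} Klingenberg, W.: {\em Lectures on Closed Geodesics}, Springer, 1978.

\bibitem{kw} Kristiansen, K.U., Wulff, C.: {\em Exponential estimates of symplectic slow manifolds}, arXiv:1208.4219.

\bibitem{lz} Lu, N., Zeng, C.: {\em Normally elliptic singular perturbations and persistence of homoclinic orbits}, arXiv:1012.0079.

\bibitem{lf} Lusternik, L.A., Fet, A.I.: {\em Variational problems on closed manifolds}, Dokl. Akad. Nauk SSSR {\bf 81} (1951), 17--18.

\bibitem{m} Malchiodi, A.: {\em Adiabatic limits of closed orbits for some Newtonian systems in $\R^n$}, Asymptot. Anal. {\bf 25} (2001), 149--181; arXiv:math/0006229.

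\bibitem{p} Pinney, E.: {\em The nonlinear differential equation $y''+p(x)y+cy^{-3}=0$}, Proc. Amer. Math. Soc. {\bf 1} (1950), 681.

\bibitem{ru} Rubin, H., Ungar, P.: {\em Motion under a strong constraining force}, Comm. Pure Appl. Math. {\bf 10} (1957), 65--87.

\bibitem{sz} Shatah, J., Zeng, C.: {\em Periodic solutions for Hamiltonian systems under strong constraining forces}, J. Differential Equations {\bf 186} (2002), 572--585.

\bibitem{ta} Takens, F.: {\em Motion under the influence of a strong constraining force}, in Global Theory of Dynamical Systems, Lecture Notes in Math. 819, Springer, 1980, 425--445.

\bibitem{y} Yomdin, Y.: {\em The geometry of critical and near-critical values of differentiable mappings}, Math. Ann. {\bf 264} (1983), 495--515.

\bibitem{yc} Yomdin, Y., Comte, G.: {\em Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Math. 1834, Springer, 2004.

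\end{thebibliography}
\end{document}
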